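\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{F_{0,1,\infty}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\GCor}{\mathrm{GCor}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Ld}{\overline{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf Locality and inversion}

\medskip
{\large\bf A short proof of the consistency of four point functions in 2d CFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\noindent
\textbf{Abstract.}
A conformal field theory is consistent if all ways of composing its vertex operators compute the same correlation function. Moriwaki proved this for the four point functions of a self-dual full vertex operator algebra generated by quasi-primary vectors. We give a short proof of his theorem from the axioms. Locality implies consistency, by a comparison of expansions at one pair of colliding points, and the inversion $z\mapsto 1/z$ turns consistency for three points into locality for four. The proof uses neither quasi-primary vectors nor differential equations, and it treats all parenthesizations in the same way. It applies to every full vertex operator algebra with an invariant bilinear form.

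\vspace{6mm}

\section*{Introduction}

In conformal field theory, a correlation function is computed by multiplying the fields two at a time. Each order and each choice of parentheses gives a different series, and \emph{consistency} means that all these series are expansions of one function. The bootstrap approach \cite{BPZ} rests on the expectation that a few identities among them force the others.

For holomorphic fields the correlation functions are rational, and consistency is a standard consequence of the axioms of a vertex algebra \cite{FHL,G}. In general they are only real analytic, and their singularities cannot be cleared by a polynomial. Huang and Kong \cite{HK} made the correlation functions part of the definition of a full field algebra, and constructed examples by representation theory. Moriwaki \cite{M1} instead defined a \emph{full vertex algebra} by an axiom on two vertex operators. His main theorem \cite[Theorem 3.2]{M1} says that the four point functions of a self-dual, QP-generated full vertex operator algebra are consistent.

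His proof passes to quasi-primary vectors, solves the conformal Ward identities as formal differential equations in two coordinate systems, builds operators connecting the various expansions, and handles the parenthesization $(12)(34)$ by a separate computation. We know of no other proof under these hypotheses. The later result \cite[Theorem 3.9]{M2} covers any number of points, but it assumes local $C_1$-cofiniteness and relies on an action of the parenthesized braid operad on conformal blocks.

In this paper we replace those steps by two observations:
\begin{itemize}
\item locality implies consistency, for any functional at infinity (Proposition \ref{locality});
\item consistency of three points for all functionals implies locality of four points for the vacuum functional (Lemma \ref{four}).
\end{itemize}
Only definitions are taken from \cite{M1}. Every lemma we need is proved below.

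\subsection{Parenthesized correlation functions}
Let $F$ be a full vertex operator algebra with an invariant bilinear form $(-,-)$, and write $z_{ij}=z_i-z_j$. Let $Q_4$ be the set of the $336$ parenthesized words in $1,2,3,4,\star$ whose last letter is $\star$. Each $A\in Q_4$ prescribes a composition of vertex operators, with the vacuum $\1$ inserted at $\star$. For instance, $A=(12)(3(4\star))$ gives the series
\[
S_A(a_1,a_2,a_3,a_4)=\bigl(\1,\,Y(Y(a_1,z_{12})a_2,z_2)\,Y(a_3,z_3)\,Y(a_4,z_4)\1\bigr).
\]
The word also prescribes a region, here $|z_{12}|\ll|z_2|$ and $|z_4|\ll|z_3|\ll|z_2|$. A function $\phi$ in the space $\Cor_4$ of four point functions has an absolutely convergent expansion $e_A(\phi)$ in that region.

\subsection{Main result}
We prove that there is a linear map $S:F^{\otimes4}\to\Cor_4$ with
\[
S_A=e_A\circ S\qquad\text{for all }A\in Q_4
\]
(Theorem \ref{main}). This is the conclusion of \cite[Theorem 3.2]{M1}. Our hypotheses are weaker: $F$ need not be QP-generated, and the form may be degenerate.

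\subsection{Locality, inversion and the proof}
Fix one vector $a_j$ and apply the vertex operators of the other vectors to it, one after another. Locality says that the resulting series converge to a function $\phi_j$ which does not depend on their order. We then know the expansion of $\phi_j$ when any other point $z_i$ approaches $z_j$. The functions $\phi_i$ and $\phi_j$ therefore both have a known expansion at $z_i=z_j$, and skew-symmetry shows that the two expansions agree. Hence all $\phi_j$ are one function, whose expansion is known at every pair of points. Since every word has an innermost pair, consistency follows by induction.

For three points, locality is an axiom. For four points, invariance of the form gives
\begin{multline}\label{inversion}
\bigl(\1,\,Y(a_1,x_1)Y(a_2,x_2)Y(a_3,x_3)a_4\bigr)\\
=\bigl(Y(\theta_{x_3}a_3,x_3^{-1})\,Y(\theta_{x_2}a_2,x_2^{-1})\,Y(\theta_{x_1}a_1,x_1^{-1})\1,\;a_4\bigr),
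\end{multline}
where $\theta_xa$ is a finite sum of vectors multiplied by monomials in $x,\bar x$. The right side is a three point function with $a_4$ at infinity. It is thus symmetric in the first three points, which is the locality we need.

The individual tools are known. That locality implies the other duality properties is Goddard's principle \cite{G}; a version for two full vertex operators is in \cite[Section 4.1]{M1}. Skew-symmetry and inversion are used in \cite{M1} to obtain the permutations $(34)$ and $(14)(23)$ for quasi-primary vectors. The operator $\theta_x$ comes from \cite{FHL}, and \eqref{inversion} is the vacuum case of the inversion covariance discussed by Runkel, Gaberdiel and Wood \cite[Section 2.2]{RGW}. The pairwise expansion and the derivative property in our induction correspond to their axioms (C3) and (C4); see also \cite[Section 1]{HK}. The ratio coordinates attached to a tree appear in \cite{M2}. Our contribution is to \emph{construct} the four point function of arbitrary vectors by \eqref{inversion}, and to derive all its expansions by the argument above.

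\subsection{Outline}
Section \ref{sec_functions} introduces the functions and their expansions. Section \ref{sec_fva} recalls the axioms and derives the few identities we use. Section \ref{sec_consistency} contains the proof of the theorem.

\section*{Preliminaries and Notations}

Put $\N=\{0,1,2,\dots\}$ and $\Lambda=\{(r,s)\in\R^2\mid r-s\in\Z\}$. For $\la=(r,s)\in\Lambda$ and $z\in\C^\times$ we write
\[
z^\la=z^r\bar z^s=|z|^{r+s}e^{\sqrt{-1}(r-s)\arg z},
\]
where $|z|$ is the usual absolute value. This is single-valued, and $(zw)^\la=z^\la w^\la$. The letter $\nu=(m,n)$ always denotes an element of $\N^2\subset\Lambda$. With $\partial^{(\nu)}=\partial_z^m\partial_{\bar z}^n/(m!\,n!)$, Taylor's formula reads $\phi(z+y)=\sum_\nu y^\nu\partial^{(\nu)}\phi(z)$.

A \emph{series} is a formal sum $\sum c_{\la_1,\dots,\la_d}x_1^{\la_1}\cdots x_d^{\la_d}$ with $\la_i\in\Lambda$. \emph{Convergence always means absolute convergence.} A series in one variable is \emph{bounded below} if, for some $N\geq0$, all its exponents satisfy $r,s\geq-N$. In that case
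\begin{equation}\label{bound}
|r|+|s|\leq r+s+4N.
\end{equation}

\begin{lem}\label{unique}
\begin{enumerate}
\item A series which converges to zero on a product of open annuli has all coefficients zero.
\item A series in one variable which is bounded below and converges on a punctured disc can be differentiated termwise there.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fubini's theorem we may assume $d=1$. Taking a Fourier coefficient in $\arg x$ fixes $r-s$. With $h=r+s$ and $\tau=\log|x|$, we obtain a convergent sum $g(\tau)=\sum_h c_he^{h\tau}$ which vanishes on an interval. It is holomorphic on the vertical strip over this interval, so it vanishes on the strip. The mean value of $g(\tau)e^{-h\tau}$ along a vertical line is $c_h$, so $c_h=0$.

(2) By \eqref{bound}, a polynomial in $r,s$ is $O(R^{r+s})$ for every $R>1$. Hence the differentiated series converge locally uniformly.
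\end{proof}

Our functions are real analytic on complements of finitely many complex hyperplanes. These sets are connected, so an equality on a non-empty open subset holds everywhere. We use this without further comment.

\section{Correlation functions and their expansions}\label{sec_functions}

In this section we expand a correlation function at a pair of points and along a tree, and we compare the two expansions. No vertex algebra is involved.

\subsection{Spaces of functions}
Let $\F$ be the space of real analytic functions on $\C P^1\setminus\{0,1,\infty\}$ with the following property: in every holomorphic chart $\zeta$ centred at $0$, $1$ or $\infty$, the function is given on a punctured disc by a convergent series $\sum c_\la\zeta^\la$ which is bounded below. This space is stable under the six M\"obius transformations which permute $0,1,\infty$.

Let $I$ be a non-empty set of at most four labels, and let $X_I$ be the space of distinct points $(z_i)_{i\in I}$ in $\C$. We denote by $\Cc_I$ the span of the functions
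\begin{equation}\label{form}
P\cdot\prod_{\{p,q\}\subset I}z_{pq}^{\la_{pq}}\cdot f(\kappa)
\end{equation}
on $X_I$. Here $P$ is a polynomial in the $z_i$ and $\bar z_i$, $\la_{pq}\in\Lambda$, $f\in\F$, and
\[
\kappa=\frac{z_{ij}}{z_{ik}}\quad\text{if }I=\{i,j,k\},\qquad
\kappa=\frac{z_{ij}z_{kl}}{z_{ik}z_{jl}}\quad\text{if }I=\{i,j,k,l\}.
\]
The factor $f(\kappa)$ is omitted if $|I|\leq2$. Another enumeration of $I$ changes $\kappa$ by one of the six transformations, so we may choose the enumeration freely.

The space $\Cor_4$ of \cite{M1} is spanned by the functions \eqref{form} with $I=\{1,2,3,4\}$ and $P=1$. The space $\GCor_2$ is spanned by those with $I=\{1,2,3\}$ and $P=1$, restricted to $z_3=0$.

All our expansions come from one estimate. A \emph{unit} is a function $U(t)$, holomorphic near $0\in\C^d$, with $U(0)=1$.

\begin{lem}\label{substitution}
Let $U$ be a unit, let $M$ be a non-constant monomial in $t$ with non-zero coefficient, and let $\sum c_\la\zeta^\la$ be the expansion of $f\in\F$ at $0$. For small $t$, each $U^\la$ is a convergent power series in $t,\bar t$. Inserting these into $\sum c_\la M^\la U^\la$ gives a series which converges to $f(MU)$ for all small $t$ with $M\neq0$.
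\end{lem}

\begin{proof}
For small $t$, the absolute values of the terms of the power series $\ell=\log U$ sum to at most $\log2$. So those of $U^\la=\exp(r\ell+s\bar\ell)$ sum to at most $2^{|r|+|s|}$. By \eqref{bound}, the whole series is dominated by $2^{4N}\sum|c_\la|\,|2M|^{r+s}$, which is finite for small $M\neq0$.
\end{proof}

\subsection{Expansion at a pair of points}

\begin{lem}\label{pair}
Let $\phi\in\Cc_I$ and let $i\neq j$ be in $I$. There are real analytic functions $\phi_{ij}^\la$ on $X_{I\setminus\{i\}}$ such that, at each point of $X_{I\setminus\{i\}}$,
\begin{equation}\label{pair1}
\phi=\sum_\la z_{ij}^\la\,\phi_{ij}^\la
\end{equation}
for small $z_{ij}\neq0$, and this series is bounded below. More generally, for small $x\neq0$ and small $y$ we have the convergent expansion
\begin{equation}\label{pair2}
\phi\big|_{(z_i,z_j)=(w+y+x,\;w+y)}=\sum_{\la,\nu}x^\la y^\nu\,\partial_j^{(\nu)}\phi_{ij}^\la\big|_{z_j=w}.
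\end{equation}
\end{lem}

\begin{proof}
We may assume that $\phi$ is \eqref{form}, with an enumeration starting with $i,j$. Fix $w$ and the other points, and put $t=(x,y)$. Then $z_{ij}=x$, every other difference is a non-zero constant times a unit, and $\kappa$ is a non-zero multiple of $x$ times a unit. Lemma \ref{substitution} expands $\phi$ as a series which is bounded below in $x$ and is a power series in $y,\bar y$.

Let $\phi_{ij}^\la$ be the coefficient of $x^\la y^0$, regarded as a function of $z_j=w$ and the other points. Then \eqref{pair1} holds. A term $\kappa^\alpha$ of $f(\kappa)$ contributes to $\phi_{ij}^\la$ only if $\la-\la_{ij}-\alpha\in\N^2$, and this leaves finitely many $\alpha$. So $\phi_{ij}^\la$ is a finite sum of polynomials times powers of differences, and is real analytic.

For fixed small $y$, Lemma \ref{unique}(1) shows that the coefficient of $x^\la$ sums to $\phi_{ij}^\la|_{z_j=w+y}$. As a power series in $y,\bar y$, it is therefore the Taylor series of this function. This is \eqref{pair2}.
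\end{proof}

\subsection{Expansion along a tree}
We identify parenthesized words with planar binary trees, drawn with the root on top. Let $P_I$ be the set of trees with leaves $I$. Let $Q_I$ be the set of trees with leaves $I\cup\{\star\}$ in which $\star$ is rightmost. Each leaf $i$, including $\star$, has a position $z_i$, and functions on $X_I$ are regarded as independent of $z_\star$.

Write $\rho(A)$ for the rightmost leaf of $A$. For an inner vertex $v$ with left subtree $B$ and right subtree $C$, put
\[
x_v=z_{\rho(B)}-z_{\rho(C)},\qquad\text{and put}\qquad x_0=z_{\rho(A)}.
\]
These are linear coordinates on the space of positions. Let $U_A(\ep)$ be the region where all $x_v\neq0$, and $|x_v|<\ep|x_{v'}|$ whenever the inner vertex $v$ is a child of $v'$. The coordinate $x_0$ is unrestricted.

For a series $E$ in these coordinates, polynomial in $x_0,\bar x_0$, we write $E=e_A(\phi)$ if $E$ converges to $\phi$ on some $U_A(\ep)$. By Lemma \ref{unique}(1), $\phi$ determines $E$.

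\begin{lem}\label{tree}
The series $e_A(\phi)$ exists for all $\phi\in\Cc_I$ and $A\in P_I\cup Q_I$.
\end{lem}

\begin{proof}
Let $t$ be the list of the ratios $x_v/x_{v'}$ with $v$ a child of $v'$. Write $p\vee q$ for the lowest vertex above the leaves $p$ and $q$. Then $z_{pq}$ is $\pm x_{p\vee q}$ plus a signed sum of $x_v$ with $v$ strictly below $p\vee q$. So $z_{pq}$ is $\pm x_{p\vee q}$ times a unit.

If $|I|\geq3$, choose $i\neq j$ in $I$ with $i\vee j$ as deep as possible, so that no other label of $I$ lies below it. If $|I|=4$, name the other two labels so that $i\vee k$ is at or below $i\vee l=j\vee l$. Then $x_{i\vee j}/x_{i\vee k}$ is a non-constant monomial in $t$, and $x_{k\vee l}/x_{j\vee l}$ is a monomial in $t$. Thus $\kappa$ is a non-constant monomial times a unit. Lemma \ref{substitution} now expands every factor of \eqref{form} other than the polynomial $P$.
\end{proof}

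A function $\phi\in\Cor_4$ is translation invariant, so $e_A(\phi)$ does not involve $x_0$. With $z_\star=0$, our coordinates and regions are those of \cite[Appendix]{M1}. By uniqueness, $e_A(\phi)$ is the expansion defined there.

Every tree with at least two leaves contains an innermost pair $(ij)$, where possibly $j=\star$. Let $A'$ be the tree obtained by replacing $(ij)$ with $j$. The coordinates of $A$ are those of $A'$ together with $z_{ij}$.

If $j=\star$, we regard $A'$ as an element of $P_I$ by renaming $\star$ as $i$. In this case we put $\phi_{i\star}^\nu=\partial_i^{(\nu)}\phi|_{z_i=z_\star}$, and $\phi_{i\star}^\la=0$ for $\la\notin\N^2$. Then \eqref{pair1} still holds, by Taylor's formula.

\begin{lem}\label{contract}
For $\phi\in\Cc_I$ we have $e_A(\phi)=\sum_\la z_{ij}^\la\,e_{A'}(\phi_{ij}^\la)$.
\end{lem}

\begin{proof}
Write $e_A(\phi)=\sum z_{ij}^\la E_\la$, convergent on $U_A(\ep)$. A point of $U_{A'}(\ep)$ and any sufficiently small $z_{ij}\neq0$ give a point of $U_A(\ep)$. So each $E_\la$ converges at that point of $U_{A'}(\ep)$, and its sum is $\phi_{ij}^\la$ by \eqref{pair1} and Lemma \ref{unique}(1).
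\end{proof}

\section{Full vertex algebra}\label{sec_fva}

In this section we recall the definitions of \cite{M1} in our notation. The two lemmas are standard (compare \cite{FHL,HK,M1}), and we include their proofs.

\subsection{Definition and skew-symmetry}
A \emph{full vertex algebra} is a graded complex vector space $F=\bigoplus_{\alpha\in\Lambda}F_\alpha$ with a vector $\1\in F_0$ and bilinear products $a\cdot_\la b$ for $\la\in\Lambda$. We put $Y(a,z)b=\sum_\la(a\cdot_\la b)z^\la$ and $F^\vee=\bigoplus_\alpha F_\alpha^*$. The axioms are as follows.
\begin{enumerate}
\item[(V1)] The series $Y(a,z)b$ is bounded below, and $F_\alpha\cdot_\la F_\beta\subset F_{\alpha+\beta+\la}$.
\item[(V2)] $Y(\1,z)=\mathrm{id}$, and $Y(a,z)\1$ is a power series in $z,\bar z$ with constant term $a$.
\item[(V3)] For $a,b,c\in F$ and $u\in F^\vee$ there is $\mu\in\GCor_2$ such that
\begin{gather*}
u(Y(a,z_1)Y(b,z_2)c),\qquad u(Y(b,z_2)Y(a,z_1)c),\\
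u(Y(Y(a,z_{12})b,z_2)c)
\end{gather*}
converge to $\mu(z_1,z_2)$ when $z_2/z_1$, $z_1/z_2$ and $z_{12}/z_2$, respectively, are small.
\end{enumerate}
We assume throughout that the spectrum is bounded below: for some $N$, $F_{(h,\bar h)}=0$ unless $h,\bar h\geq-N$. Put
\[
T(z)a=Y(a,z)\1=\sum_\nu z^\nu D^{(\nu)}a,\qquad D=D^{(1,0)},\qquad \bar D=D^{(0,1)}.
\]
Let $u\in F^\vee$. By the grading, $u(Y(a,z)b)$ is a finite sum. Since $D^{(\nu)}$ raises degrees by $\nu$, the functional
\[
u_z=u\circ T(z)
\]
is a polynomial in $z,\bar z$ with coefficients in $F^\vee$.

\begin{lem}\label{translation}
For $a,b\in F$ the following hold.
\begin{enumerate}
\item $Y(D^{(\nu)}a,z)=\partial^{(\nu)}Y(a,z)$, and $D^{(m,n)}=D^m\bar D^n/(m!\,n!)$.
\item $Y(a,z)b=T(z)Y(b,-z)a$ \textup{(skew-symmetry)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $b=\1$ in (V3). The first series is the finite sum $u(Y(a,z_1)c)$, so this sum is $\mu$. Hence the third series $u(Y(T(z_{12})a,z_2)c)$ is its Taylor series at $z_1=z_2$. This gives the first formula. It implies $Y(D^m\bar D^na,z)=m!\,n!\,Y(D^{(m,n)}a,z)$, and the second formula follows by (V2).

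(2) Take $c=\1$ in (V3). The third series is the finite sum $u_{z_2}(Y(a,z_{12})b)$, so this sum is $\mu$. Exchanging $(a,z_1)$ with $(b,z_2)$ exchanges the first two series, and so does not change $\mu$. Thus
\[
u_{z_2}(Y(a,z_{12})b)=u_{z_1}(Y(b,z_{21})a).
\]
Now let $z_2\to0$.
\end{proof}

\subsection{Invariant bilinear forms}
A \emph{full vertex operator algebra} is such an $F$, with finite dimensional $F_\alpha$, together with vectors $\om\in\ker\bar D$ and $\bar\om\in\ker D$. By Lemma \ref{translation}(1) we may write
\[
Y(\om,z)=\sum_{n\in\Z}L(n)z^{-n-2},\qquad Y(\bar\om,z)=\sum_{n\in\Z}\Ld(n)\bar z^{-n-2}.
\]
One requires that the $L(n)$ and the $\Ld(n)$ each satisfy the Virasoro relations, that $L(-1)=D$ and $\Ld(-1)=\bar D$, and that $L(0),\Ld(0)$ act on $F_{(h,\bar h)}$ by $h,\bar h$.

By (V2), $\om=L(-2)\1$ and $L(n)\1=0$ for $n\geq-1$. The Virasoro relations then give $L(0)\om=2\om$ and $L(1)\om=0$. By skew-symmetry, $Y(\bar\om,z)\om$ has no negative powers of $\bar z$, so $\Ld(0)\om=\Ld(1)\om=0$. Hence $\om\in F_{(2,0)}$, and $L(1)$ has degree $(-1,0)$. The same holds for $\bar\om$ with the two sides exchanged. Since the spectrum is bounded below,
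\[
\theta_za=e^{zL(1)+\bar z\Ld(1)}\,\iota_za,\qquad\text{where }\iota_z=(-z^{-2})^\alpha\text{ on }F_\alpha,
\]
is a \emph{finite} sum of terms $z^\la b$ with $\la\in\Lambda$ and $b\in F$.

A bilinear form on $F$ is \emph{invariant} if
\begin{equation}\label{invariance}
(Y(a,z)b,c)=(b,Y(\theta_za,z^{-1})c)
\end{equation}
for all $a,b,c\in F$. The algebra is \emph{self-dual} if it has a non-degenerate invariant form. It is \emph{QP-generated} if $\ker L(1)\cap\ker\Ld(1)$ generates $F$ under $D$ and $\bar D$; we shall not use this condition.

\begin{lem}\label{adjoint}
An invariant form has the following properties.
\begin{enumerate}
\item $(a,-)$ and $(-,a)$ belong to $F^\vee$, and $(\1,T(z)a)=(\1,a)$.
\item $(b,Y(a,z)c)=(Y(\theta_za,z^{-1})b,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\theta_z\om=z^{-4}\om$, \eqref{invariance} gives $(L(n)b,c)=(b,L(-n)c)$, and likewise for $\Ld(n)$. For $n=0$ this shows that distinct $F_\alpha$ are orthogonal. For $n=1$ and $b=\1$ it shows that $(\1,Dc)=(\1,\bar Dc)=0$. Now use Lemma \ref{translation}(1).

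(2) Conjugation by $\iota_{1/z}=\iota_z^{-1}$ multiplies $L(1)$ by $-z^{-2}$ and $\Ld(1)$ by $-\bar z^{-2}$. Hence $\theta_{1/z}\theta_z=\mathrm{id}$. Apply \eqref{invariance} with $\theta_za$ and $z^{-1}$ in place of $a$ and $z$.
\end{proof}

\section{Consistency of correlation functions}\label{sec_consistency}

In this section we prove that locality implies consistency, and we apply this twice: first to three points and then to four.

\subsection{Parenthesized correlation functions}
Let $F$ be a full vertex algebra with spectrum bounded below, and let $u\in F^\vee$. Let $a=(a_i)_{i\in I}$ be a family of vectors, and put $a_\star=\1$. For a leaf $i$ put $Y_i(a)=a_i$. For a tree $BC$ with root $v$ put $Y_{BC}(a)=Y(Y_B(a),x_v)Y_C(a)$. For $A\in P_I\cup Q_I$ we define the series
\[
S_A^u(a)=u_{x_0}(Y_A(a)).
\]
If $(ij)$ is an innermost pair of $A$, then by definition
\begin{equation}\label{recursion}
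S_A^u(a)=\sum_\la z_{ij}^\la\,S_{A'}^u(a^\la),
\end{equation}
where $a^\la$ arises from $a$ by deleting $a_i$ and putting $a_i\cdot_\la a_j$ at the leaf $j$. This has the same shape as Lemma \ref{contract}.

A \emph{comb ending in $j$} is a tree $i_1(i_2(\cdots(i_{m-1}\,j)\cdots))$ in $P_I$. For $n\leq4$, we call $u$ \emph{$n$-local} if the following holds for every family $a$ with $|I|\leq n$ and every $j\in I$: there is $\phi_j\in\Cc_I$ such that
\[
S_A^u(a)=e_A(\phi_j)\quad\text{for all combs $A$ ending in $j$.}
\]

\subsection{Locality implies consistency}

\begin{prop}\label{locality}
Suppose that $u$ is $n$-local and $|I|\leq n$. Then the functions $\phi_j$, $j\in I$, are all equal to one function $G^u(a)$, and
\[
S_A^u(a)=e_A(G^u(a))\qquad\text{for all }A\in P_I\cup Q_I.
\]
\end{prop}

\begin{proof}
We drop $u$ from the notation. Like the series which define them, the $\phi_j$ are multilinear in $a$ and do not depend on the names of the labels. We use induction on $|I|$, and we prove at the same time that
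\begin{equation}\label{derivative}
\partial_i^{(\nu)}G(a)=G(\dots,D^{(\nu)}a_i,\dots).
\end{equation}
If $|I|=1$, then $G(a)=u(Y(a_i,z_i)\1)$. The claim for $P_I$ is trivial, \eqref{derivative} follows from Lemma \ref{translation}(1), and the tree $(i\star)$ is covered by Step 4.

Now let $|I|\geq2$ and fix $i\neq j$ in $I$. Write $H(b;w)$ for the function $G$ of $|I|-1$ points which has the vector $b$ at the point $w$ and $a_k$ at $z_k$ for $k\neq i,j$.

\smallskip
\emph{Step 1. The expansion of $\phi_j$ at $z_i=z_j$.}
Take a comb $A$ with innermost pair $(ij)$, and consider the coefficient of $z_{ij}^\la$ in $S_A(a)=e_A(\phi_j)$. By Lemma \ref{contract} it is the expansion along $A'$ of $(\phi_j)_{ij}^\la$. By \eqref{recursion} and induction it is the expansion along $A'$ of $H(a_i\cdot_\la a_j;z_j)$. Hence
\begin{equation}\label{ope}
(\phi_j)_{ij}^\la=H(a_i\cdot_\la a_j;z_j).
\end{equation}

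\smallskip
\emph{Step 2. $\phi_i=\phi_j$.}
Put $y=-x$ in \eqref{pair2}, so that $(z_i,z_j)=(w,w-x)$. For small $x\neq0$ we get
\begin{align*}
\phi_j&=\sum_{\la,\nu}x^\la(-x)^\nu\,H\bigl(D^{(\nu)}(a_i\cdot_\la a_j);w\bigr)\\
&=\sum_\la(-x)^\la\,H(a_j\cdot_\la a_i;w)=\phi_i.
\end{align*}
The first equality uses \eqref{ope}, and \eqref{derivative} for $H$. The second is the skew-symmetry $T(-x)Y(a_i,x)a_j=Y(a_j,-x)a_i$, in which each coefficient is a finite sum. The third is \eqref{pair1} and \eqref{ope} with $i$ and $j$ exchanged.

Thus $\phi_i=\phi_j$ everywhere. This defines $G(a)$, and \eqref{ope} holds for $G(a)$ and every ordered pair $(i,j)$.

\smallskip
\emph{Step 3. Derivatives.}
For $z_i$ near $z_j$ we have $G(a)=\sum_\la z_{ij}^\la H(a_i\cdot_\la a_j;z_j)$. Apply $\partial_i^{(\nu)}$ termwise, by Lemma \ref{unique}(2). By Lemma \ref{translation}(1), the result is the same series with $D^{(\nu)}a_i$ in place of $a_i$. This proves \eqref{derivative}.

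\smallskip
\emph{Step 4. All trees.}
Let $A\in P_I\cup Q_I$, and let $(ij)$ now be an innermost pair of $A$. Then $G(a)_{ij}^\la=G(a^\la)$. For $j\neq\star$ this is \eqref{ope}, and for $j=\star$ it is \eqref{derivative}, because $a_i\cdot_\nu\1=D^{(\nu)}a_i$. By Lemma \ref{contract} and \eqref{recursion},
\[
e_A(G(a))=\sum_\la z_{ij}^\la\,e_{A'}(G(a^\la)),\qquad
S_A(a)=\sum_\la z_{ij}^\la\,S_{A'}(a^\la).
\]
So the claim for $A$ follows from the claim for $A'$. If $j\neq\star$, then $A'$ has fewer labels and induction applies. This covers all of $P_I$. If $j=\star$, then $A'\in P_I$, which has just been treated.
\end{proof}

\subsection{Consistency of four point functions}
Let $F$ be a full vertex operator algebra with an invariant bilinear form. For $u=(\1,-)$, Lemma \ref{adjoint}(1) gives $u_{x_0}=u$. So $S_A^u(a)=(\1,Y_A(a))$ is the parenthesized correlation function $S_A(a)$ of \cite{M1}. We write $P_4,Q_4$ for $P_I,Q_I$ with $I=\{1,2,3,4\}$.

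\begin{thm}\label{main}
Let $F$ be a full vertex operator algebra with an invariant bilinear form, for example a self-dual QP-generated one. There is a linear map $S:F^{\otimes4}\to\Cor_4$ such that
\[
S_A=e_A\circ S\qquad\text{for all }A\in P_4\cup Q_4.
\]
Moreover, $S(a_1,\dots,a_4)(z_1,\dots,z_4)$ is invariant under permutations of the pairs $(a_i,z_i)$.
\end{thm}

It remains only to check locality.

\begin{lem}\label{three}
Every $u\in F^\vee$ is $3$-local.
\end{lem}

\begin{proof}
For $|I|\leq2$ there is one comb ending in $j$, and its series is a finite sum which lies in $\Cc_I$. For $I=\{1,2,3\}$ and $j=3$, the two series are
\[
u_{z_3}\bigl(Y(a_1,z_{13})Y(a_2,z_{23})a_3\bigr),\qquad
u_{z_3}\bigl(Y(a_2,z_{23})Y(a_1,z_{13})a_3\bigr).
\]
Apply (V3) to the finitely many coefficients $u\circ D^{(\nu)}$ of $u_{z_3}$. This gives $\mu_\nu\in\GCor_2$ such that both series converge to $\sum_\nu z_3^\nu\mu_\nu(z_{13},z_{23})\in\Cc_I$.
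\end{proof}

\begin{lem}\label{four}
The functional $(\1,-)$ is $4$-local. For $I=\{1,2,3,4\}$, the functions $\phi_j$ lie in $\Cor_4$.
\end{lem}

\begin{proof}
By Lemma \ref{three} and renaming, we may assume $I=\{1,2,3,4\}$ and $j=4$. Put $u=(-,a_4)\in F^\vee$, and for $i=1,2,3$ put
\[
x_i=z_{i4},\qquad w_i=x_i^{-1},\qquad b_i=\theta_{x_i}a_i.
\]
Lemma \ref{three} and Proposition \ref{locality} provide the three point function $G^u$. Each $b_i$ is a finite sum of vectors multiplied by powers $x_i^\la$, so we can define by multilinearity
\[
\phi_4=G^u(b_1,b_2,b_3)(w_1,w_2,w_3).
\]
We have $w_p-w_q=-z_{pq}/(z_{p4}z_{q4})$, and in particular
\[
\frac{w_1-w_2}{w_1-w_3}=\frac{z_{12}z_{34}}{z_{13}z_{24}}.
\]
Also, a polynomial in the $w_i,\bar w_i$ is a sum of products of powers of the $z_{i4}$. Thus $\phi_4\in\Cor_4$.

Let $A=i(k(l\,4))$ be any comb ending in $4$. Applying Lemma \ref{adjoint}(2) three times, we obtain
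\begin{align*}
S_A(a)&=\bigl(\1,\,Y(a_i,x_i)Y(a_k,x_k)Y(a_l,x_l)a_4\bigr)\\
&=u\bigl(Y(b_l,w_l)Y(b_k,w_k)Y(b_i,w_i)\1\bigr).
\end{align*}
The last series is $S^u_{l(k(i\star))}(b_1,b_2,b_3)$, with positions $w_1,w_2,w_3$ and with $\star$ at $0$. By Proposition \ref{locality} it converges to $\phi_4$ when $w_i/w_k=x_k/x_i$ and $w_k/w_l=x_l/x_k$ are small. This is the region $U_A(\ep)$, so $S_A(a)=e_A(\phi_4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{four}, Proposition \ref{locality} applies to $u=(\1,-)$ with $n=4$. Put $S(a_1,a_2,a_3,a_4)=G^u(a)\in\Cor_4$. This is multilinear, and $S_A=e_A\circ S$ for all $A\in P_4\cup Q_4$. The permutation invariance holds because $G^u(a)$ does not depend on the names of the labels.
\end{proof}

\end{document}
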